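# The hard-core model on a Poisson tree has weak spatial mixing at every fugacity if and only if $d\le e$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani, Hayes and Moore proved that the hard-core model on the Poisson($d$) Galton–Watson tree has weak spatial mixing at all finite fugacities when $d<1.179$, and at infinite fugacity when $d<1.434$. They conjectured that the second constant should be $e$. We show that both constants can be replaced by $e$, endpoint included, and that this is sharp in both cases. The main tool is a contraction theorem that holds for every order-reversing recursion on a Poisson tree. It also gives correlation decay for maximum-weight independent sets with arbitrary i.i.d. weights when $d\le e$.

## 1. Introduction

Let $T$ be the Galton–Watson tree with Poisson($d$) offspring and root $o$. Write $|v|$ for the depth of a vertex $v$, and $T_v$ for the subtree formed by $v$ and its descendants.

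A boundary condition $\sigma$ at depth $n$ declares each vertex of depth $n$ occupied or vacant. For $0<\lambda<\infty$, let $\pi^\sigma_{n,\lambda}$ be the distribution on independent sets $S$ of $\{v:|v|\le n\}$ that agree with $\sigma$, with weights $\lambda^{|S|}$. Its limit $\pi^\sigma_{n,\infty}$ as $\lambda\to\infty$ is uniform on the largest such sets.

The tree has *weak spatial mixing* (WSM) at $\lambda$ if, for every $r$,
$$
\max_{\sigma,\tau}\|\pi^\sigma_{n,\lambda}-\pi^\tau_{n,\lambda}\|_{r}\longrightarrow 0\qquad(n\to\infty),
$$
where $\|\cdot\|_r$ is the total variation distance between the marginals on $\{|v|\le r\}$. This is equivalent to Gibbs uniqueness. The influence of the boundary on the root is
$$
\Delta_n(T,\lambda)=\max_{\sigma,\tau}\big|\pi^\sigma_{n,\lambda}(o\in S)-\pi^\tau_{n,\lambda}(o\in S)\big| .
$$

### Previous results

Dani, Hayes and Moore [3, Theorems 1.2 and 1.3] proved the following.

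* WSM holds at all finite $\lambda$ if $d<1.179\ldots$.
* At $\lambda=\infty$, WSM holds if $d<1.434\ldots$ and fails with positive probability if $d>e$. They conjectured that $e$ is the true threshold.
* For fixed $c$ and large $d$, WSM holds at $\lambda=c/d$ if $c<e$ and fails if $c>e$.

Sinclair, Srivastava, Štefankovič and Yin [7] extended Weitz's theorem [8] from the maximum degree to the connective constant and the branching number. On the Poisson tree with $d>1$, their results give spatial mixing, even strong spatial mixing, for $\lambda<\lambda_c(d)=d^d/(d-1)^{d+1}$. To my knowledge this was the best range of finite fugacities for $1.18\le d\le e$. For example, $\lambda_c(2)=4$ and $\lambda_c(e)\approx2.02$.

### New results

Let $W=W(d)$ be the positive solution of $We^W=d$. Thus $W<1$ exactly when $d<e$.

**Theorem 1.**

1. *If $0<d\le e$, then almost surely $T$ has WSM at all $\lambda\in(0,\infty]$ simultaneously. Moreover, for an absolute constant $C$ and all $n\ge1$,*
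$$
\sup_{0<\lambda\le\infty}\mathbb E\,\Delta_n(T,\lambda)\le
\begin{cases}2\,W(d)^{n-1},&d<e,\\ C\,n^{-1/2},&d=e.\end{cases}\tag{1}
$$
2. *For every $\lambda_1<\infty$ there are $d_1>e$ and $a<1$ such that $\mathbb E\Delta_n(T,\lambda)\le4a^{n-1}$ whenever $e\le d\le d_1$ and $\lambda\le\lambda_1$. WSM holds almost surely at each such pair $(d,\lambda)$.*
3. *For every $d>e$ there is $\lambda_0(d)<\infty$ such that, for each $\lambda\in[\lambda_0(d),\infty]$, WSM fails almost surely on the event that $T$ is infinite. For each $c>e$, one may take $\lambda_0(d)=c/d$ for all sufficiently large $d$.*

Part 1 proves the conjecture of [3] and raises the constant $1.179$ to $e$. Part 3 shows that $e$ is optimal even when only finite fugacities are considered. Part 2 shows that $\lambda_0(d)$ must diverge as $d\downarrow e$. Part 1 has no analogue for strong spatial mixing, which fails at large $\lambda$ for every $d>1$ [3]. We do not decide whether WSM is monotone in $\lambda$ for fixed $d>e$.

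The bound (1) is a case of a more general theorem. Give the vertices of $T$ i.i.d. marks $\xi_v$ with an arbitrary law. An *antitone rule* is a measurable function $F(\xi;y_1,\dots,y_k)\in[0,1]$, defined for $k\ge0$ and $y_i\in[0,1]$, such that:

* $F$ is symmetric in the $y_i$;
* $F$ does not increase when some $y_i$ is increased;
* $F$ does not increase when a further argument $y_{k+1}$ is appended.

Assign arbitrary values in $[0,1]$ at depth $n$, and compute $y_v=F(\xi_v;(y_w)_{w\text{ child of }v})$ for $|v|<n$. Let $X_n^+$ and $X_n^-$ be the largest and smallest root values obtainable in this way.

**Theorem 2.** *For every antitone rule and every $d\le e$, the expectation $\mathbb E(X_n^+-X_n^-)$ is at most the right side of (1).*

Theorem 2 is sharp. For the Karp–Sipser rule [5], $F=\mathbf 1\{\text{all }y_i=0\}$, the numbers $d\,\mathbb EX_n^\pm$ are iterates of $x\mapsto de^{-x}$. Their difference has order $W^n$ for $d<e$ and order $n^{-1/2}$ for $d=e$, and it does not tend to zero for $d>e$.

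### Method and credit

Sandwiching between even and odd iterates is standard [2, 4]. So is proving contraction after a change of variables [6, 7]. Here the change of variables is applied to the *tail probabilities* of the messages, rather than to their values. It is chosen so that the score function of the associated perturbation is a centred Poisson variable with parameter at most $1$. A Margulis–Russo type derivative formula then controls all events at once.

At $\lambda=\infty$, the recursion in [3, Section 3] resembles the one for random 2-SAT, whose Gibbs uniqueness was proved in [1]. That resemblance was a guide, but no result of [1] is used.

## 2. The contraction

### 2.1 Extremal values

For a probability measure $\mu$ on $[0,1]$, let $\mathcal S\mu$ be the law of $F(\xi;Y_1,\dots,Y_k)$, where $k\sim\mathrm{Poisson}(d)$, $Y_i\sim\mu$, and all variables are independent. We have $X_0^+=1$, $X_0^-=0$, and
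$$
X_{n+1}^\pm(T)=F\big(\xi_o;(X_n^\mp(T_w))_{|w|=1}\big).
$$
So the extremes are attained by the all-$0$ and all-$1$ assignments, and the laws $\mu_n^\pm$ of $X_n^\pm$ satisfy $\mu_{n+1}^\pm=\mathcal S\mu_n^\mp$. The intervals $[X_n^-,X_n^+]$ are nested. We write $[X_\infty^-,X_\infty^+]$ for their intersection.

### 2.2 A metric

Fix $0<a\le\min(1,d)$. Define an increasing bijection $G:(0,\infty)\to\mathbb R$ by
$$
G(x)=\int_a^x\frac{du}{\min(u,a)} .
$$
For $\theta\in\mathbb R$, put $\varphi_\theta(x)=G^{-1}(G(x)+\theta)$ and $\varphi_\theta(0)=0$. For $t\in[0,1]$, put $N_\mu(t)=d\cdot\mu((t,1])$. Define
$$
D_a(\mu,\nu)=\sup_t\big|G(N_\mu(t))-G(N_\nu(t))\big|,
$$
where the difference is $0$ if both tails vanish and $\infty$ if exactly one does. Thus $D_a(\mu,\nu)\le c$ means that $N_\mu\le\varphi_c\circ N_\nu$ and $N_\nu\le\varphi_c\circ N_\mu$.

Since $G'\ge1/a$, we have $|N_\mu-N_\nu|\le aD_a(\mu,\nu)$. Integrating over $t$ gives
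$$
\Big|\int y\,\mu(dy)-\int y\,\nu(dy)\Big|\le\frac ad\,D_a(\mu,\nu).\tag{2}
$$

Let $m(t)$ be the probability that $F$, with no $y$-arguments, exceeds $t$. For every $\mu$ we have $de^{-d}m(t)\le N_{\mathcal S\mu}(t)\le d\,m(t)$. Since $G'(x)\le1/x+1/a$, it follows that
$$
D_a(\mathcal S\mu,\mathcal S\nu)\le d+d/a\qquad\text{for all }\mu,\nu.\tag{3}
$$

### 2.3 A family of Poisson processes

For $\theta\ge0$, let $P_\theta$ be the joint law of a mark $\xi$ and an independent Poisson process $\Pi$ on $(0,d)$ with intensity
$$
\rho_\theta(u)=\varphi_\theta'(u)=
\begin{cases}e^\theta,&u<ae^{-\theta},\\ a/u,&ae^{-\theta}\le u<a,\\ 1,&u\ge a.\end{cases}
$$
The total intensity is $d+a\theta$. Let $K_\theta$ be the number of points of $\Pi$ in $(0,ae^{-\theta})$. Under $P_\theta$, this number is Poisson with mean $a$. For an event $A$, define
$$
\delta_A(\theta)=P_\theta(K_\theta=0,\,A^c)+P_\theta(K_\theta\ge2,\,A),
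\qquad
\gamma_A(\theta)=\max\big\{a,\ d\,(e^{-a}-\delta_A(\theta))\big\}.
$$

**Lemma 3.** *Let $A$ be any event with $P_0(A)>0$, and put $M(\theta)=d\cdot P_\theta(A)$. Then for $c\ge0$,*
$$
G(M(0))-G(M(c))\le\int_0^c\gamma_A(\theta)\,d\theta .
$$

*Proof.* The density of $P_\theta$ with respect to $P_0$ is
$$
L_\theta=e^{-a\theta}\prod_{u\in\Pi}\rho_\theta(u)\ \ge\ e^{-a\theta}.\tag{4}
$$
For fixed $\Pi$, it is locally Lipschitz in $\theta$, and $\partial_\theta L_\theta=(K_\theta-a)L_\theta$ except at finitely many $\theta$. By Fubini's theorem, the positive function $M$ is locally absolutely continuous, and for almost every $\theta$,
$$
-M'(\theta)=d\,\mathbb E_\theta[(a-K_\theta)\mathbf 1_A].
$$
Because $a\le1$, the factor $a-K_\theta$ is at most $0$ when $K_\theta=1$ and at most $-a$ when $K_\theta\ge2$. Hence
$$
-M'(\theta)\le ad\,\big[P_\theta(K_\theta=0,A)-P_\theta(K_\theta\ge2,A)\big].
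$$
The right side is at most $aM(\theta)$, and it equals $ad(e^{-a}-\delta_A(\theta))$. Using the first fact when $M(\theta)\le a$ and the second when $M(\theta)>a$, we get
$$
-(G\circ M)'(\theta)=\frac{-M'(\theta)}{\min(M(\theta),a)}\le\gamma_A(\theta).
$$
Integrate over $[0,c]$. ∎

For $u\in(0,d)$, let $Q_\mu(u)=\min\{t\in[0,1]:N_\mu(t)\le u\}$. Then $Q_\mu(u)>t$ if and only if $u<N_\mu(t)$. In particular, $Q_\mu$ maps the uniform law on $(0,d)$ to $\mu$. Define the events
$$
A_{\mu,t}=\big\{F(\xi;(Q_\mu(u))_{u\in\Pi})>t\big\}.
$$

**Lemma 4.** *If $c=D_a(\mu,\nu)<\infty$, then*
$$
D_a(\mathcal S\mu,\mathcal S\nu)\le\sup_A\int_0^c\gamma_A(\theta)\,d\theta,
$$
*where $A$ ranges over the events $A_{\mu,t}$ and $A_{\nu,t}$. In particular,*
$$
D_a(\mathcal S\mu,\mathcal S\nu)\le\max\{a,de^{-a}\}\,D_a(\mu,\nu).\tag{5}
$$

*Proof.* Fix $t$, and put $M(\theta)=d\cdot P_\theta(A_{\mu,t})$. Then $M(0)=N_{\mathcal S\mu}(t)$. We claim that $M(c)\le N_{\mathcal S\nu}(t)$.

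If $Q_\nu(u)>s$, then $u<N_\nu(s)\le\varphi_c(N_\mu(s))$, and so $Q_\mu(\varphi_{-c}(u))>s$. Therefore
$$
Q_\mu(\varphi_{-c}(u))\ge Q_\nu(u)\qquad(0<u<d).
$$
Under $P_c$ we can realize $\Pi$ as $\varphi_{-c}(\Pi')$, where $\Pi'$ is a unit-rate Poisson process on $(0,\varphi_c(d))\supseteq(0,d)$. The list $(Q_\mu(u))_{u\in\Pi}$ then arises from the list $(Q_\nu(u))_{u\in\Pi'\cap(0,d)}$ by increasing entries and appending new ones. Neither operation increases $F$, and $F$ applied to the second list has law $\mathcal S\nu$. This proves the claim.

Let $c'$ be the supremum in the statement. If $M(0)>0$, Lemma 3 and the claim give $N_{\mathcal S\mu}(t)\le\varphi_{c'}(N_{\mathcal S\nu}(t))$. If $M(0)=0$, this inequality is trivial. Exchanging $\mu$ and $\nu$ finishes the proof. ∎

## 3. Proof of Theorem 2

**The case $d<e$.** Take $a=W(d)<1$, so that $de^{-a}=a$. By (5), $\mathcal S$ contracts $D_a$ by the factor $a$. By (2) and (3),
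$$
\mathbb E(X_n^+-X_n^-)\le\frac ad\,a^{n-1}\Big(d+\frac da\Big)\le2a^{n-1}.
$$

**The case $d=e$.** Take $a=1-\varepsilon$ with $0<\varepsilon\le1/2$. For every event $A$ we have $\gamma_A(\theta)\le e^\varepsilon\le a+3\varepsilon$. Moreover, $\gamma_A(\theta)=a$ whenever $\delta_A(\theta)\ge2\varepsilon$. We show that $\delta_A$ can be smaller than this only on a short interval.

Let $0\le\theta<\theta'\le9$. Let $H$ be the event that $\Pi$ has exactly two points, both in $(ae^{-\theta'},ae^{-\theta})$. On $H$ we have $K_\theta=2$ and $K_{\theta'}=0$. By (4),
$$
\begin{aligned}
\delta_A(\theta)+\delta_A(\theta')&\ge P_\theta(H\cap A)+P_{\theta'}(H\cap A^c)\ge e^{-9}P_0(H)\\
&=\tfrac12e^{-9-e}a^2(e^{-\theta}-e^{-\theta'})^2\ge\kappa\,(\theta'-\theta)^2
\end{aligned}
$$
for an absolute constant $\kappa>0$. So the set $\{\theta\in[0,9]:\delta_A(\theta)<2\varepsilon\}$ has diameter at most $2\sqrt{\varepsilon/\kappa}$.

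Put $c_n(a)=D_a(\mu_n^+,\mu_n^-)$. By (3), $c_n(a)\le9$ for $n\ge1$. Lemma 4 now gives
$$
c_{n+1}(a)\le(1-\varepsilon)c_n(a)+C_1\varepsilon^{3/2},\qquad C_1=6/\sqrt\kappa .
$$
Iterating $n$ times yields $c_{2n}(a)\le e^{-\varepsilon n}c_n(a)+C_1\sqrt\varepsilon$.

For $1/2\le a\le1$ we have $\min(u,a)\le\min(u,1)\le2\min(u,a)$, and hence $D_1\le D_a\le2D_1$. For $n\ge4$, the choice $\varepsilon=2/n$ therefore gives
$$
\sqrt{2n}\,c_{2n}(1)\le2\sqrt2\,e^{-2}\cdot\sqrt n\,c_n(1)+2C_1 .
$$
Since $2\sqrt2e^{-2}<1$, the quantity $\sqrt n\,c_n(1)$ is bounded by an absolute constant along powers of two. The sequence $c_n(1)$ is nonincreasing because the intervals $[X_n^-,X_n^+]$ are nested. Thus $c_n(1)\le Cn^{-1/2}$ for all $n\ge1$, and (2) completes the proof. ∎

## 4. The hard-core model at a fixed fugacity

### 4.1 The bound (1)

Let $\lambda<\infty$, and fix $\sigma$ at depth $n$. Put $p_v=\sigma_v\in\{0,1\}$ at depth $n$. For $|v|<n$, let $p_v$ be the probability that $v$ is occupied given that its parent, if any, is vacant. The standard tree recursion is $p_v=F_\lambda((p_w)_{w\text{ child of }v})$, where
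$$
F_\lambda(y_1,\dots,y_k)=\frac{\lambda\prod_i(1-y_i)}{1+\lambda\prod_i(1-y_i)}.\tag{6}
$$
This is an antitone rule with values in $[0,q]$, where $q=\lambda/(1+\lambda)$. We have $\Delta_n(T,\lambda)=X_n^+-X_n^-$, so Theorem 2 gives (1) for finite $\lambda$.

The maximum defining $\Delta_n$ is over finitely many boundary conditions. Hence $\Delta_n(T,\lambda)\to\Delta_n(T,\infty)$ as $\lambda\to\infty$, and bounded convergence gives (1) at $\lambda=\infty$. For every $\lambda\le\infty$, the sequence $\Delta_n$ is nonincreasing. Call its limit $\Delta_\infty$.

One can sample $\pi^\sigma_{n,\lambda}$ from the root downwards, occupying $v$ with probability $p_v$ unless its parent is occupied. Using the same uniform random variables for $\sigma$ and $\tau$ gives, for $r<n$,
$$
\max_{\sigma,\tau}\|\pi^\sigma_{n,\lambda}-\pi^\tau_{n,\lambda}\|_r\le\sum_{|v|\le r}\Delta_{n-|v|}(T_v,\lambda).\tag{7}
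$$
This inequality also passes to the limit $\lambda=\infty$. Each $T_v$ is a Poisson tree, so (1) and (7) give WSM almost surely for each fixed $d\le e$ and $\lambda\in(0,\infty]$.

### 4.2 Exponential decay at and slightly above $e$

From now on, $\mathcal S$ refers to the rule (6).

**Lemma 5.** *For each $\lambda_1<\infty$ there are $a\in[1/2,1)$ and $d_1\in(e,3]$ with the following property. If $e\le d\le d_1$, $\lambda\le\lambda_1$, and $\mu,\nu$ lie in the range of $\mathcal S^2$, then $D_a(\mathcal S\mu,\mathcal S\nu)\le aD_a(\mu,\nu)$.*

*Proof.* For now, let $a\in[1/2,1]$ and $d\in[e,3]$ be arbitrary. By (3), $D_a(\mu,\nu)\le9$.

Put $t_0=F_\lambda(q,q)$ and $k=\lceil2(1+\lambda_1)^2\rceil$. By Bernoulli's inequality,
$$
(1-t_0)^{-k}=\Big(1+\frac{\lambda}{(1+\lambda)^2}\Big)^k\ge(1+\lambda)^2=(1-q)^{-2}.
$$
So $F_\lambda\le t_0$ on any list of $k$ entries that are all at least $t_0$. On the other hand, $F_\lambda\ge t_0$ on any list of at most two entries from $[0,q]$.

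Since $\mu$ is in the range of $\mathcal S^2$, it is supported on $[0,q]$ and satisfies
$$
d\cdot\mu([t_0,1])\ge de^{-d}(1+d+d^2/2)\ge\tfrac{51}2e^{-3}>\tfrac54 .
$$
Here we used that the second expression decreases on $[e,3]$. Thus $Q_\mu\le q$ everywhere, and $Q_\mu\ge t_0$ on $(0,5/4)$.

Let $A=A_{\mu,t}$ and $\theta\le9$. The total intensity under $P_\theta$ is at most $12$.

* Suppose $t<t_0$. If $\Pi$ consists of exactly two points, both in $(0,ae^{-\theta})$, then $A$ occurs and $K_\theta=2$. This has probability at least $e^{-12}/8$.
* Suppose $t\ge t_0$. If $\Pi$ consists of exactly $k$ points, all in $(1,5/4)$, then $A$ fails and $K_\theta=0$. This has probability at least $\delta_0:=e^{-12}4^{-k}/k!$.

In both cases $\delta_A(\theta)\ge\delta_0$. The same holds for $A_{\nu,t}$. Since $e(e^{-1}-\delta_0)<1$, we can choose $a\in[1/2,1)$ and $d_1\in(e,3]$ with $d_1(e^{-a}-\delta_0)\le a$. Then $\gamma_A=a$ on $[0,9]$, and Lemma 4 applies. ∎

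By (2), (3) and Lemma 5, $\mathbb E\Delta_n\le(a/d)\cdot9a^{n-2}\le4a^{n-1}$ for $n\ge2$. The bound is trivial for $n=1$. Together with (7), this proves part 2 of Theorem 1.

## 5. All fugacities simultaneously

To finish part 1 of Theorem 1, we must exclude exceptional fugacities that depend on $T$. Fix $d\le e$ and $\lambda_*\in(0,\infty)$. We will find a neighbourhood $J$ of $\lambda_*$ such that
$$
\text{almost surely,}\quad\Delta_\infty(T,\lambda)=0\ \text{ for all }\lambda\in J.\tag{8}
$$
Countably many such neighbourhoods cover $(0,\infty)$. Applying (8) to every $T_v$ and using (7) then proves part 1, since $\lambda=\infty$ has already been treated.

### Paths

Put $B=1+2\lambda_*$. For $z=(z_0,\dots,z_{k-1})\in[0,2\lambda_*]^k$, let
$$
h_z=F_{z_0}\circ\cdots\circ F_{z_{k-1}},\qquad I(z)=|h_z(0)-h_z(1)|,
$$
where each $F_{z_i}$ is the one-variable case of (6).

The number $h_z(y)$ is the occupation probability of the first vertex of a path with fugacities $z_0,\dots,z_{k-2},z_{k-1}(1-y)$. It is a fractional linear function of $y$. Its denominator is the partition function $Z+Z'(1-y)$, where $0\le Z'\le z_{k-1}Z$. Consequently,
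$$
|h_z(y)-h_z(y')|=I(z)\,|y-y'|\,\frac{Z(Z+Z')}{(Z+Z'(1-y))(Z+Z'(1-y'))},
$$
and so, for $y,y'\in[0,1]$,
$$
B^{-1}I(z)|y-y'|\le|h_z(y)-h_z(y')|\le B\,I(z)|y-y'|.\tag{9}
$$

For a vertex $w$ of depth $n$, delete the edges of the path $o=v_0,\dots,v_n=w$. Let $T^{w,i}$ be the resulting component rooted at $v_i$. A size-biased Poisson($d$) variable minus one is again Poisson($d$). Therefore, for nonnegative measurable $\Phi$,
$$
\mathbb E\sum_{|w|=n}\Phi(T^{w,0},\dots,T^{w,n})=d^n\,\mathbb E\,\Phi(T^0,\dots,T^n),\tag{10}
$$
where the $T^i$ are independent copies of $T$.

### Step 1: the total influence decays at $\lambda_*$

At fugacity $\lambda_*$, let $p^*(T)$ be the almost surely common value of $X_\infty^\pm$, and put $z^*=p^*/(1-p^*)$. By continuity, the values $p^*(T_v)$ satisfy the recursion. So the law $\mu^*$ of $p^*$ is fixed by $\mathcal S$.

Start with the values $p^*(T_w)$ at depth $k$. Replace each by $0$ independently with probability $\varepsilon\le1/2$, and let $p^\varepsilon$ be the resulting root value. The modified values have a law $\mu^\varepsilon$ with $N_{\mu^\varepsilon}=(1-\varepsilon)N_{\mu^*}$. Hence $D_a(\mu^\varepsilon,\mu^*)\le(2+d/a)\varepsilon$.

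If $d<e$, apply (5) with $a=W(d)$. If $d=e$, take $a$ from Lemma 5, and apply (5) for two steps and Lemma 5 thereafter. In both cases $a<1$, and $D_a(\mathcal S^k\mu^\varepsilon,\mu^*)=O(\varepsilon a^k)$ uniformly in $k$ and $\varepsilon$. By monotonicity, the sign of $p^\varepsilon-p^*$ is determined by the parity of $k$. So (2) gives
$$
\mathbb E|p^\varepsilon-p^*|\le C_2\,\varepsilon a^k,
$$
with $C_2$ independent of $k$ and $\varepsilon$.

Keep only the outcomes in which exactly one value is replaced, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Fatou's lemma and (10) give
$$
d^k\,\mathbb E\big|h_{\mathbf z}(0)-h_{\mathbf z}(p^*(T^k))\big|\le C_2a^k,
\qquad\mathbf z=(z^*(T^0),\dots,z^*(T^{k-1})).
$$
By (9) and independence, the left side is at least $B^{-1}d^k\,\mathbb EI(\mathbf z)\,\mathbb Ep^*$. Since $\mathbb Ep^*>0$, we can fix $k$ such that
$$
B\,d^k\,\mathbb EI(\mathbf z)<1.\tag{11}
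$$

### Step 2: the inequality persists near $\lambda_*$

Call $p/(1-p)$ the *odds* of $p$. For a compact interval $J\subset(0,2\lambda_*]$ with $\lambda_*$ in its interior, put
$$
z_J^+(T)=\inf_{n\ge1}\max_{\lambda\in J}\operatorname{odds}X_n^+(T,\lambda),\qquad
z_J^-(T)=\sup_{n\ge1}\min_{\lambda\in J}\operatorname{odds}X_n^-(T,\lambda).
$$
Each $X_n^\pm$ is continuous in $\lambda$. Interchanging two infima, or two suprema, shows that $z_J^\pm\to z^*$ almost surely as $J$ shrinks to $\{\lambda_*\}$.

Let $I_J(T^0,\dots,T^{k-1})$ be the maximum of $I$ on $\prod_i[z_J^-(T^i),z_J^+(T^i)]$. By (11), continuity of $I$ and bounded convergence, we can fix $J$ such that
$$
\zeta:=B\,d^k\,\mathbb EI_J<1 .
$$

### Step 3: uniqueness throughout $J$

Call $(p_v)_{v\in T}$ a *$\lambda$-solution* if it satisfies the recursion (6) at every vertex. For $\lambda\in J$, the odds of its root value lie in $[z_J^-(T),z_J^+(T)]$. Both $X_\infty^+$ and $X_\infty^-$ are root values of $\lambda$-solutions: use $X_\infty^+(T_v)$ and $X_\infty^-(T_v)$ on alternate levels.

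Let $p,p'$ be two $\lambda$-solutions with $\lambda\in J$, and let $m\ge1$. Go through the vertices $w$ of depth $mk$ one at a time. At each step, replace $p$ by $p'$ on $T_w$ and recompute the values at the ancestors of $w$. Every intermediate assignment is a $\lambda$-solution, and the last one is $p'$.

The step at $w$ changes the root value by $|h_z(p_w)-h_z(p'_w)|$, where $z_i$, for $0\le i<mk$, is the odds at the root of a $\lambda$-solution on $T^{w,i}$. Applying (9) to $m$ blocks of length $k$ gives
$$
|p_o-p'_o|\le\Sigma_m:=\sum_{|w|=mk}\ \prod_{j=0}^{m-1}B\,I_J\big(T^{w,jk},\dots,T^{w,jk+k-1}\big).
$$
The variable $\Sigma_m$ does not depend on $\lambda\in J$. By (10), $\mathbb E\Sigma_m=\zeta^m$, so $\Sigma_m\to0$ almost surely. This proves (8), and with it part 1 of Theorem 1. ∎

## 6. Failure of mixing for $d>e$

We prove part 3 of Theorem 1. On the event that $T$ is infinite, its generation sizes tend to infinity almost surely. So any property that $T$ has with positive probability holds for some $T_v$, almost surely on that event.

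**Infinite fugacity.** By [3, Theorem 3.1], $\Delta_\infty(T,\infty)>0$ with positive probability when $d>e$. So an infinite $T$ almost surely contains a vertex $u$ with two childless children and a further child $v$ such that $\Delta_\infty(T_v,\infty)>0$. For $n>|u|+1$, the vertex $u$ is vacant in every maximum independent set, since it could be exchanged for the two childless children. The marginal at $v$ is therefore the root marginal of $T_v$, and WSM fails.

**Finite fugacity.** The rule (6) is strictly decreasing in each argument on $[0,q]$. So $\Delta_\infty(T_v,\lambda)>0$ implies $\Delta_\infty(T,\lambda)>0$. It therefore suffices to prove
$$
\inf_n\mathbb E\Delta_n(T,\lambda)>0.\tag{12}
$$

### 6.1 Large $\lambda$

Let $f(x)=de^{-x}$. We have $f(f(0))>0$ and $(f\circ f)'(W)=W^2>1$. So the smallest fixed point $\beta$ of $f\circ f$ lies in $(0,W)$. Put $\alpha=f(\beta)>\beta$. Then $f(\alpha)=\beta$ and $\log(\alpha/\beta)=\alpha-\beta$, whence
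$$
\sqrt{\alpha\beta}=\frac{(\alpha-\beta)/2}{\sinh((\alpha-\beta)/2)}<1 .
$$
Put $\Lambda=\log(1+\lambda)$ and $\eta=d\log2/\Lambda$.

**Lemma 6.** *Inequality (12) holds if some $s>0$ satisfies*
$$
\eta+\beta(e^{\alpha s}-1)\le s,\qquad\eta+\alpha(e^{\beta s}-1)\le s,\qquad(\alpha+1)s<\alpha-\beta.\tag{13}
$$

*Proof.* Use the coordinate $y=-\log(1-p)/\Lambda$, an increasing Lipschitz map from $[0,q]$ onto $[0,1]$. If $Y$ is the sum of $y_w$ over the children of $v$, the recursion becomes $y_v=\Lambda^{-1}\log(1+\lambda e^{-\Lambda Y})$. Hence
$$
1-Y\le y_v\le(1-Y)_++\frac{\log2}{\Lambda}.\tag{14}
$$

We compare $y$ with a Karp–Sipser labelling, as used at $\lambda=\infty$ in [3]. Let the sequence $\alpha_0,\dots,\alpha_n$ alternate between $\alpha$ and $\beta$. Independently label each vertex of depth $n$ with $1$ with probability $\alpha_n/d$, and with $0$ otherwise. Use these labels as the boundary values of $y$. Label a vertex of smaller depth $1$ if no child has label $1$, and $0$ otherwise. By Poisson thinning, a vertex of depth $j$ has label $1$ with probability $\alpha_j/d$.

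For a vertex $v$ of depth $j$, put
$$
U_j=d\,\mathbb E[(1-y_v)\mathbf 1\{v\text{ has label }1\}],\qquad V_j=d\,\mathbb E[y_v\mathbf 1\{v\text{ has label }0\}].
$$
Then $U_n=V_n=0$. The children with labels $0$ and $1$ form independent marked Poisson processes. So the lower bound in (14) gives
$$
U_j\le de^{-\alpha_{j+1}}V_{j+1}=\alpha_jV_{j+1}.
$$
Next, $(1-Y)_+$ is at most the product of $1-y_w$ over the children with label $1$. Summing over the number $i\ge1$ of such children, the upper bound in (14) gives
$$
V_j\le\eta+de^{-\alpha_{j+1}}\sum_{i\ge1}\frac{U_{j+1}^i}{i!}=\eta+\alpha_j(e^{U_{j+1}}-1).
$$
By (13) and downward induction, $V_j\le s$ and $U_j\le\alpha_js$ for all $j$.

The choice $\alpha_0=\alpha$ gives $d\,\mathbb Ey_o\ge\alpha-\alpha s$. The choice $\alpha_0=\beta$ gives $d\,\mathbb Ey_o\le\beta+s$. In both cases $p_o\in[X_n^-,X_n^+]$. The gap between the two bounds is positive by (13) and does not depend on $n$, which proves (12). ∎

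Since $\alpha\beta<1$, the conditions (13) hold if $s$ is small and then $\lambda$ is large enough. This proves that $\lambda_0(d)$ exists.

### 6.2 Large $d$

Fix $c>e$. We verify (12) for all $\lambda\ge c/d$ when $d$ is large.

*The range $\lambda\ge e^{0.8d}$.* For large $d$ we have $f(f(1))<1$, so $\beta<1$ and hence $\beta\le de^{-d/e}$. It follows that $\alpha=d-o(1)$ and $\alpha\beta\to0$. Take $s=0.9$. Then $\eta<0.87$, while $\beta e^{\alpha s}=de^{-0.1\alpha}\to0$ and $\alpha(e^{\beta s}-1)\to0$. So (13) holds for large $d$.

*A criterion for smaller $\lambda$.* Put $x_n^\pm=d\,\mathbb EX_n^\pm$ and $m=d\lambda$. If $r=\lambda\prod_i(1-y_i)$, then $r/(1+\lambda)\le F_\lambda\le r$. Taking expectations gives
$$
x_{n+1}^-\le me^{-x_n^+},\qquad x_{n+1}^+\ge\frac{me^{-x_n^-}}{1+\lambda}.
$$
Suppose that $b>0$ and $b'=me^{-b}/(1+\lambda)$ satisfy
$$
b<b',\qquad me^{-b'}<b.\tag{15}
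$$
Starting from $x_0^-=0$ and $x_0^+=d$, induction gives $x_n^-\le b<b'\le x_n^+$ for all $n$. This implies (12).

*The range $C_3/d\le\lambda\le e^{0.8d}$.* Choose $C_3\ge c$ so that $me^{-0.45m}<0.1$ for all $m\ge C_3$. Take $b=0.1$, so that $b'\ge0.9m/(1+\lambda)>b$. Then $me^{-b'}$ is at most:

* $me^{-0.45m}$ if $\lambda\le1$;
* $d^2e^{-0.45d}$ if $1\le\lambda\le d$;
* $de^{0.8d-0.9(d-1)}$ if $d\le\lambda\le e^{0.8d}$.

For large $d$, all three bounds are below $0.1$, so (15) holds.

*The range $c/d\le\lambda\le C_3/d$.* For each $m\in[c,C_3]$ we have $W(m)>1$. So any $b$ slightly below $W(m)$ satisfies $b<me^{-b}$ and $m\exp(-me^{-b})<b$. These strict inequalities give (15) for all nearby $m$ and all sufficiently small $\lambda$. By compactness of $[c,C_3]$, the criterion applies throughout this range once $d$ is large.

This completes the proof of Theorem 1. ∎

## 7. Consequences for sparse random graphs

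For $d\le e$ and $\lambda\in(0,\infty]$, let $p^*(T,\lambda)$ be the limiting occupation probability of the root.

**Corollary 7.** *Let $d\le e$, and consider $G(N,d/N)$ as $N\to\infty$.*

1. *For each $\lambda\in(0,\infty]$, the empirical distribution of the hard-core occupation probabilities converges weakly, in probability, to the law of $p^*(T,\lambda)$. This includes the case of a uniformly random maximum independent set. For finite $\lambda$, the partition function satisfies*
$$
\frac1N\log Z(\lambda)\longrightarrow\int_0^\lambda\mathbb E\,p^*(T,s)\,\frac{ds}{s}\quad\text{in probability.}
$$
2. *Give the vertices i.i.d. nonnegative weights distributed as $\xi$, with any atomless law of finite variance. Let $k\sim\mathrm{Poisson}(d)$. The equation $Y\overset{\mathrm d}=(\xi-\sum_{i\le k}Y_i)_+$, in which the $Y_i$ are copies of $Y$ and all variables on the right are independent, has a unique solution in law. The maximum weight of an independent set, divided by $N$, converges in probability to $\mathbb E[\xi\,\mathbf 1\{\xi>\sum_{i\le k}Y_i\}]$.*

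*Proof.* (1) Suppose the radius-$n$ neighbourhood of a vertex is a tree. By the Markov property, its occupation probability lies between the extreme root marginals of that tree. The empirical distribution of these neighbourhoods converges in probability to the law of the first $n$ levels of $T$. The first assertion follows from (1) by letting $n\to\infty$.

The derivative of $N^{-1}\log Z(s)$ is $1/s$ times the average occupation probability, and it lies in $[0,1]$. The second assertion follows by dominated convergence.

(2) Identify $[0,\infty]$ with $[0,1]$ by an increasing homeomorphism. Then $(\xi-\sum_i y_i)_+$ is a continuous antitone rule; let $\mathcal S$ be its operator. By Theorem 2, $X_\infty^+=X_\infty^-$ almost surely, and by continuity their common law is fixed by $\mathcal S$. Any fixed point of $\mathcal S^2$ lies stochastically between $\mu_{2n}^-$ and $\mu_{2n}^+$ for every $n$, so it equals this law.

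Gamarnik, Nowicki and Swirszcz [4, Theorem 2] proved that, for atomless weights, uniqueness of the fixed point of $\mathcal S^2$ implies the stated limit. ∎

In [4] this uniqueness hypothesis is verified for particular weight laws, for instance exponential weights with $d\le2e$. Theorem 2 verifies it for every weight law when $d\le e$.
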